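\documentclass[reqno]{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}

\begin{document}
\title[Cyclic $2$-isometries with non-subnormal Cauchy duals]
{Cyclic $2$-isometries with non-subnormal \\ Cauchy duals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anand, Chavan, Jab{\l}o\'nski and Stochel constructed cyclic
$2$-isometries depending on a parameter $x>0$ and proved that their
Cauchy duals are not subnormal when $x$ is small. We give a short proof
that works for every $x>0$.
\end{abstract}

\maketitle

\section{Introduction}
Must the Cauchy dual of a $2$-isometry be subnormal? This question, a
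special case of \cite[Question~2.11]{Ch}, was answered negatively by
Anand, Chavan, Jab{\l}o\'nski and Stochel in \cite{ACJS1}. The same
authors then found cyclic counterexamples among weighted composition
operators $T$ depending on a parameter $x>0$. They showed that the
Cauchy dual $T'$ is not subnormal for $x$ in some interval
$(0,\varepsilon)$ (see \cite[Theorem~4.4]{ACJS2}). Later, Chavan, Ghara
and Reza \cite{CGR} recast the cyclic problem in de Branges--Rovnyak
spaces, where Khasnis and Sholapurkar \cite{KS} found other
counterexamples with the aid of computer calculations. In this note we
reprove the theorem of \cite{ACJS2}, for the same operators, and remove
the restriction on $x$ (see Theorem~\ref{main}).

The operators, and the idea of testing the single sequence
$\|T'^ne_0\|^2$, are taken from \cite{ACJS2}. There the sequence is
computed explicitly, and its fifth difference is expanded to the fourth
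order at $x=0$. We neither compute the sequence nor expand anything.
The Pythagorean theorem gives a first order recurrence for it, and one
test function shows that the recurrence is incompatible with
subnormality. The only outside tools are the continuous functional
calculus for a positive operator and the Weierstrass approximation
theorem.

The ingredients of this step have precedents. Passing from a subnormal
operator to a moment sequence is the easy half of Lambert's criterion
\cite{La}. Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel compared the
representing measures at a fixed point and at its neighbour in their
study of subnormal composition operators \cite[Section~3.4]{BJJS1}; see
also \cite{BJJS2} for support restrictions obtained from differences of
moments. Lemma~\ref{obstr} is an elementary variant of that idea. Our
contribution is the observation that it settles the example of
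\cite{ACJS2}.

The rest of the note has three parts. Section~\ref{s2} contains the
obstruction to subnormality. Section~\ref{s3} defines the operators and
checks that they are cyclic $2$-isometries. Section~\ref{s4} applies
the obstruction to their Cauchy duals.

We now fix the terminology. Put $\zbb_+=\{0,1,2,\ldots\}$, and let $T$
be a bounded operator on a complex Hilbert space $\hh$. It is a
{\em $2$-isometry} if $I-2T^*T+T^{*2}T^2=0$. It is {\em cyclic} if the
vectors $T^ne$, $n\in\zbb_+$, span a dense subspace for some $e\in\hh$.
It is {\em subnormal} if it is the restriction to $\hh$ of a bounded
normal operator on a Hilbert space containing $\hh$. When $T^*T$ is
invertible, the {\em Cauchy dual} of $T$ is $T'=T(T^*T)^{-1}$ (see
\cite{Sh}).

\section{An obstruction to subnormality}\label{s2}

\begin{lem}\label{obstr}
Let $S$ be a bounded operator on $\hh$. Suppose that there are
$e\in\hh$ and $r,c,\beta\in(0,\infty)$ such that
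\begin{equation}\label{rec}
\|S^{n+1}e\|^2-r\|S^ne\|^2=\frac{c}{n+\beta},\quad n\in\zbb_+.
\end{equation}
Then $S$ is not subnormal.
\end{lem}

\begin{proof}
Suppose that $S$ has a normal extension $N$, and set $A=N^*N$. Since
$N$ commutes with $N^*$, we have
$\|S^ne\|^2=\|N^ne\|^2=\langle A^ne,e\rangle$. Thus \eqref{rec} says
that
\begin{equation}\label{test}
\langle (A-rI)f(A)e,e\rangle=c\int_0^1 f(t)\,t^{\beta-1}\,dt
\end{equation}
for $f(t)=t^n$, $n\in\zbb_+$. Both sides are bounded linear functionals
of $f\in C[0,M]$, where $M=\max\{1,\|A\|\}$. By the Weierstrass
theorem, \eqref{test} holds for every $f\in C[0,M]$. Take
$f(t)=\max\{r-t,0\}$. Then $(t-r)f(t)=-f(t)^2$, so the left side of
\eqref{test} equals $-\|f(A)e\|^2\Le 0$. The right side is strictly
positive, a contradiction.
\end{proof}

\section{A family of cyclic $2$-isometries on $\ell^2(\zbb_+)$}\label{s3}

\begin{exa}\label{ex}
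Fix $x\in(0,\infty)$ and define positive numbers $w_k$ by
\begin{equation}\label{weights}
w_0^2=\frac12,\qquad w_1^2=\frac{1+2x}{2},\qquad
w_k^2=\frac{1+(k+1)x}{1+kx},\quad k\Ge2.
\end{equation}
Let $T$ be the weighted composition operator on $\ell^2(\zbb_+)$ given
by $(Tg)(k)=w_k\,g(\max\{k-1,0\})$. It is bounded because the weights
are bounded. On the standard orthonormal basis $\{e_k\}_{k=0}^\infty$
it acts by
\begin{equation}\label{T}
Te_0=w_0e_0+w_1e_1,\qquad Te_k=w_{k+1}e_{k+1},\quad k\Ge1.
\end{equation}
This is the operator of \cite[Example~4.1]{ACJS2}. Indeed, $w_0,w_1,w_2$
are the same, and the remaining weights are defined there by
$w_{n+2}^2=\frac{1+(n+1)\delta}{1+n\delta}$ with
$\delta=w_2^2-1=\frac{x}{1+2x}$, which simplifies to \eqref{weights}.
\hfill$\diamondsuit$
\end{exa}

\begin{pro}\label{iso}
The operator $T$ is a cyclic $2$-isometry, $T^*T$ is invertible, and
$T'e_k=Te_k/\|Te_k\|^2$ for all $k\in\zbb_+$.
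\end{pro}

\begin{proof}
By \eqref{T}, $T^ne_0$ lies in the span of $e_0,\ldots,e_n$ and has a
nonzero coefficient at $e_n$. Hence $e_0$ is a cyclic vector. For
$k\Ge1$, the vector $T^ne_k$ is a multiple of $e_{k+n}$. So for each
fixed $n$ the vectors $T^ne_k$, $k\in\zbb_+$, are pairwise orthogonal.
This means that $T^{*n}T^n$ is diagonal, with entries $\|T^ne_k\|^2$.

For $k\Ge1$ these entries are telescoping products:
\begin{equation}\label{tel}
\|T^ne_k\|^2=w_{k+1}^2\cdots w_{k+n}^2=1+\frac{nx}{1+(k+1)x},
\quad n\in\zbb_+.
\end{equation}
For $k=0$ we have $\|Te_0\|^2=1+x$ and
\[
\|T^2e_0\|^2=w_0^2(1+x)+w_1^2w_2^2=\frac{1+x}{2}+\frac{1+3x}{2}=1+2x.
\]
Thus, for every $k$, the numbers $1$, $\|Te_k\|^2$, $\|T^2e_k\|^2$ form
an increasing arithmetic progression. Therefore $I-2T^*T+T^{*2}T^2=0$
and $T^*T\Ge I$. The formula for $T'e_k$ follows from
$T^*Te_k=\|Te_k\|^2e_k$.
\end{proof}

\section{Main result}\label{s4}

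\begin{thm}\label{main}
For every $x\in(0,\infty)$, the operator $T$ of Example~{\em\ref{ex}}
is a bounded cyclic $2$-isometry whose Cauchy dual is not subnormal.
\end{thm}

\begin{proof}
By Proposition~\ref{iso}, only the claim about $S=T'$ remains, and
\[
Se_0=ae_0+be_1,\qquad Se_k=\frac{e_{k+1}}{w_{k+1}},\quad k\Ge1,
\]
where $a=w_0/(1+x)>0$ and $b=w_1/(1+x)>0$. Hence $S^ne_0$ lies in the
span of $e_0,\ldots,e_n$, while $S^ne_1$ is a multiple of $e_{n+1}$.
Moreover, by \eqref{tel},
\[
\|S^ne_1\|^2=\frac{1}{w_2^2\cdots w_{n+1}^2}=\frac{\beta}{n+\beta},
\qquad\text{where }\beta=\frac{1+2x}{x}.
\]
The two summands in $S^{n+1}e_0=aS^ne_0+bS^ne_1$ are orthogonal, so
\begin{equation}\label{key}
\|S^{n+1}e_0\|^2-a^2\|S^ne_0\|^2=\frac{b^2\beta}{n+\beta},
\quad n\in\zbb_+.
\end{equation}
By Lemma~\ref{obstr}, $S$ is not subnormal.
\end{proof}

We end with a comment on the role of the particular weights.

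\begin{rem}
Let $T$ be any $2$-isometry of the form \eqref{T} with positive weights
and $w_2>1$. The sequence $\|T^ne_1\|^2$ has vanishing second
differences, so it equals $1+n/\beta$ with $\beta=1/(w_2^2-1)$. The
proof of Theorem~\ref{main} then applies with $a=w_0/(w_0^2+w_1^2)$ and
$b=w_1/(w_0^2+w_1^2)$, so $T'$ is not subnormal.

On the other hand, as observed in \cite{ACJS2}, putting $x=0$ in
\eqref{weights} gives an isometry, and then $T'=T$ is subnormal. The
proof shows what changes. For $x>0$, the right side of \eqref{key} is
the moment sequence of the measure $b^2\beta t^{\beta-1}dt$ on $[0,1]$,
which has positive mass below $a^2$. For $x=0$ this measure is replaced
by a point mass at $1$, and the obstruction disappears.
\end{rem}

\begin{thebibliography}{9}
\bibitem{ACJS1} A. Anand, S. Chavan, Z. J. Jab{\l}o\'nski, J. Stochel,
A solution to the Cauchy dual subnormality problem for $2$-isometries,
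{\em J. Funct. Anal.} {\bf 277} (2019), 108292.

\bibitem{ACJS2} A. Anand, S. Chavan, Z. J. Jab{\l}o\'nski, J. Stochel,
The Cauchy dual subnormality problem for cyclic $2$-isometries,
arXiv:2003.04090 (2020).

\bibitem{BJJS1} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung,
J. Stochel, Unbounded subnormal composition operators in $L^2$-spaces,
{\em J. Funct. Anal.} {\bf 269} (2015), 2110--2164; arXiv:1303.6486.

\bibitem{BJJS2} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung,
J. Stochel, Solutions to the `moment property implies subnormality' and
injectivity problems for composition operators on one-circuit graphs,
arXiv:2609.31173 (2026).

\bibitem{Ch} S. Chavan, On operators Cauchy dual to $2$-hyperexpansive
operators, {\em Proc. Edinb. Math. Soc.} {\bf 50} (2007), 637--652.

\bibitem{CGR} S. Chavan, S. Ghara, Md. R. Reza, The Cauchy dual
subnormality problem via de Branges--Rovnyak spaces, arXiv:2103.10059
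(2021).

\bibitem{KS} M. N. Khasnis, V. M. Sholapurkar, Cyclic analytic
$2$-isometry of finite rank and Cauchy dual subnormality problem,
arXiv:2309.03588 (2023).

\bibitem{La} A. Lambert, Subnormality and weighted shifts,
{\em J. London Math. Soc.} (2) {\bf 14} (1976), 476--480.

\bibitem{Sh} S. Shimorin, Wold-type decompositions and wandering
subspaces for operators close to isometries, {\em J. Reine Angew. Math.}
{\bf 531} (2001), 147--189.
\end{thebibliography}
\end{document}
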